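# Interpolation in Bergman spaces with clusters of unbounded size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luecking characterized interpolation on clusters of points in Bergman spaces when the domains carrying the clusters have bounded hyperbolic diameter. We remove this bound, for all $0<p<\infty$ and all weights of pinched curvature. For domains comparable to discs of arbitrary radii we prove an exact density theorem that contains Luecking's. For general domains we give criteria in terms of an extremal function and of a Liouville inequality. In particular, we characterize multiple interpolation with unbounded multiplicities, closing, for finite $p$, the gap between the necessary and the sufficient conditions of Aadi, Cruz, Hartmann and Kellay.

## 1. Introduction

### 1.1. Setting

On the unit disc $\mathbb D$ put $dA=dx\,dy/\pi$ and $d\lambda=(1-|z|^2)^{-2}dA$. Let
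$$\mu_a(z)=\frac{a-z}{1-\bar az},\qquad q(a,z)=1-|\mu_a(z)|^2,\qquad g(a,z)=-\log|\mu_a(z)|^2 .$$
Distances, open discs $B(a,r)$ and open neighbourhoods $(S)_r$ refer to the hyperbolic metric $d(a,z)=\log\frac{1+|\mu_a(z)|}{1-|\mu_a(z)|}$. Thus $\lambda(B(a,r))=\sinh^2(r/2)$ for $r\ge0$. A disc of radius $r\le0$ is empty. The distributional Laplacian is normalized by $\Delta\log|z|^2=\delta_0$, so that $\Lambda=-\log(1-|z|^2)$ satisfies $\Delta\Lambda=\lambda$.

Fix $0<p<\infty$ and a real function $\varphi\in C^2(\mathbb D)$ with $m\lambda\le\Delta\varphi\le M\lambda$, where $0<m\le M$. Write
$$[f]^p=|f|^pe^{-\varphi}(1-|z|^2),\qquad \|f\|_G^p=\int_G[f]^p\,d\lambda .$$
The space $A^p(G)$ consists of the holomorphic functions on the open set $G$ with $\|f\|_G<\infty$. We omit $G$ when $G=\mathbb D$. The choice $\varphi=(\alpha+1)\Lambda$ gives the standard weight $(1-|z|^2)^\alpha$.

A *divisor* is a locally finite multiset in $\mathbb D$, identified with its counting measure. Equality of functions on a divisor always takes multiplicities into account.

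A *scheme* $\mathcal S$ is a family of at least two pairs $(G_k,Z_k)$. The $G_k\subset\mathbb D$ are open, and the *clusters* $Z_k$ are nonempty, pairwise disjoint divisors whose union $Z$ is a divisor. We require constants $\varepsilon,R_0>0$ such that for all $k$:

* **(S1)** $(Z_k)_\varepsilon\subset G_k$;
* **(S2)** every point of $\mathbb D\setminus G_k$ is within distance $R_0$ of a point $a$ with $B(a,\varepsilon)\cap G_k=\emptyset$.

Condition (S2) holds for sets of bounded diameter, for discs of arbitrary radii, and vacuously for $G_k=\mathbb D$.

The scheme is *interpolating* if, whenever $f_k\in A^p(G_k)$ and $\sum\|f_k\|_{G_k}^p<\infty$, some $f\in A^p$ equals $f_k$ on $Z_k$ for every $k$. It is *separated* if $\inf_{j\ne k}d(Z_j,Z_k)>0$.

### 1.2. Previous results

Seip [Se] characterized simple interpolation by separation and a strict density inequality. Krosky and Schuster [KS] treated multiple interpolation of fixed order, and Hartmann [Ha] treated finite unions of interpolating sequences. Schuster and Seip [SS] characterized simple interpolation through extremal functions.

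The most general density theorem I know is Luecking's [L1], extended to the present weights in [L2]:

> If $\sup_k\operatorname{diam}G_k<\infty$, a scheme is interpolating if and only if it is separated and the upper uniform density of $Z$, normalized by the weight, is less than $1/p$.

In these results the clusters have bounded cardinality.

Aadi, Cruz, Hartmann and Kellay [ACHK] studied points $z_k$ with unbounded multiplicities $n_k$. For $p=2$ their problem is the case $G_k=\mathbb D$, $\varphi=\beta\Lambda$. They proved two results.

* It is necessary that, for some $C>0$, the discs about those $z_k$ with $n_k>C$, of $\lambda$-area $(n_k-C)/(\beta+C)$, be disjoint.
* It is sufficient that, for some $C\in(\beta(1-1/e),\beta)$, the discs of area $(n_k+C)/(\beta-C)$ be disjoint.

They have similar results for $p=\infty$, and they point to the lack of a suitable density as a difficulty. In Hardy spaces, by contrast, arbitrary clusters are covered by the Carleson–Vasyunin theorem [Ni].

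### 1.3. New results

Call a scheme *round* if there are $L\ge1$ and discs $B_k=B(z_k,r_k)$, with $r_k\ge0$, such that
$$B_k\subset G_k\subset B(z_k,r_k+L),\qquad B_k\cap G_j=\emptyset\quad(j\ne k).$$
The radii need not be bounded. Luecking's schemes are the case in which every $r_k$ is $0$. Put $E=\mathbb D\setminus\bigcup B_k$ and
$$N(a,R)=\sum_{k:\ G_k\cap B(a,R)\neq\emptyset}\ \sum_{z\in Z_k}q(a,z),\qquad \Phi(a,R)=\int_{B(a,R)}q(a,\cdot)\,d\Delta\varphi,$$
$$D^+(\mathcal S)=\limsup_{R\to\infty}\ \sup_{a\in E}\frac{N(a,R)}{2\Phi(a,R)} .$$

This differs from the classical density in two ways. The base point stays outside the discs $B_k$, and a whole cluster is counted as soon as its domain meets $B(a,R)$.

If every $r_k=0$, then $E=\mathbb D$ and $N(a,R)$ lies between the sums over $Z\cap B(a,R)$ and $Z\cap B(a,R+2L)$. In that case $D^+(\mathcal S)$ is the classical density.

**Theorem A.** *A round scheme is interpolating if and only if it is separated and $D^+(\mathcal S)<1/p$.*

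For a divisor $Z$, let $I(Z)$ be the space of $f\in A^p$ that vanish on $Z$, and put
$$\rho_Z(a)=\sup\{[f]^p(a): f\in I(Z),\ \|f\|\le1\}.$$
A *subsolution for $Z$* is a function $v:\mathbb D\to[-\infty,0]$, not identically $-\infty$, such that $v+\varphi$ is subharmonic and
$$\Delta v\ \ge\ \tfrac p2 Z-\Delta\varphi+e^v\lambda .$$

**Theorem B.** *For every scheme the following are equivalent.*

* (a) *The scheme is interpolating.*
* (b) *There is $K$ such that, for each $k$ and each $F\in A^p(G_k)$, some $f\in I(Z\setminus Z_k)$ equals $F$ on $Z_k$ and satisfies $\|f\|\le K\|F\|_{G_k}$.*
* (c) *There are pairwise disjoint open sets $U_k$ with $Z_k\subset U_k\subset G_k$ such that $\rho_Z$ is bounded away from $0$ outside $\bigcup U_k$.*
* (d) *There are pairwise disjoint open sets $U_k$ with $Z_k\subset U_k\subset G_k$ and a subsolution for $Z$ that is bounded below outside $\bigcup U_k$.*

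Here the clusters may be infinite, and the domains may overlap without bound.

**Theorem C.** *Let $Z_k$ be the point $z_k$ with multiplicity $n_k$, and let $G_k=\mathbb D$. Let $B_k(\kappa)$ be the disc about $z_k$ of $\lambda$-area $\kappa n_k$. The scheme is interpolating if and only if, for some $\kappa>0$, these discs are pairwise disjoint and*
$$\limsup_{R\to\infty}\ \sup_{a\notin\bigcup B_k(\kappa)}\ \frac1{2\Phi(a,R)}\sum_{k:\ B_k(\kappa)\cap B(a,R)\ne\emptyset}n_k\,q(a,z_k)<\frac1p .$$
*The inequality then holds for every $\kappa$ for which the discs are disjoint. Disjointness alone suffices if $\kappa>p/(2m)$.*

For $p=2$ and $\varphi=\beta\Lambda$, the last assertion allows any $\kappa>1/\beta$, whereas the sufficient condition of [ACHK] needs areas larger than $e\,n_k/\beta$.

The $\bar\partial$-conditions in Luecking's theorem include bounded density, so they do not carry over. Their role is taken by the following two theorems, which hold for every divisor.

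**Theorem D.** *There is $c=c(p,m,M)>0$ with the following properties.*

1. *If $I(Z)\ne\{0\}$, then $\log(c\rho_Z)$ is a subsolution for $Z$.*
2. *If $v$ is a subsolution for $Z$ and $v(a)>-\infty$, there is $f$ with zero divisor exactly $Z$ such that $\|f\|\le1$ and $[f]^p(a)\ge ce^{v(a)}$.*

*In particular, $Z$ is a zero divisor for $A^p$ if and only if it has a subsolution.*

**Theorem E.** *Let $\delta>0$ and $U=\{\rho_Z<\delta\}$. Every $F\in A^p(U)$ agrees on $Z$ with some $f\in A^p$ satisfying $\|f\|\le C(p,m,M,\delta)\|F\|_U$.*

We do not treat $p=\infty$ or sampling.

### 1.4. Sources of the methods

For $p=2$ and $\alpha=1$, the link between zero sets and the Gauss curvature equation is due to Kraus [Kr]. Part 1 of Theorem D is a quantitative $L^p$ form of the curvature inequality for contractions [Mi]. Part 2 uses a twisted $L^2$ estimate in the manner of [OT, Be] and Luecking's method of removing zeros [L3]. Smearing point masses, as in Section 6, goes back to [BO].

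## 2. Preliminaries

The positive constants $c,C$ may change from line to line. They depend only on $p,m,M$ and the fixed parameters of the statement being proved.

If $\tau$ is an automorphism of $\mathbb D$, replacing $(f,\varphi)$ by $((f\circ\tau)(\tau')^{1/p},\varphi\circ\tau)$ replaces $[f]$ by $[f]\circ\tau$ and preserves $m$ and $M$. We may therefore move any chosen point to $0$.

Direct calculation gives $g-q\ge q^2/2$ and
$$\int (g-q)(a,\cdot)\,d\lambda=\int q(a,\cdot)^2d\lambda=1,\qquad \Delta(g-q)(a,\cdot)=q(a,\cdot)^2\lambda-\delta_a, \tag{2.1}$$
$$\int_{B(a,R)}q(a,\cdot)\,d\lambda=2\log\cosh(R/2)\in[R-2,R]. \tag{2.2}$$
The quantity in (2.2) is $1$-Lipschitz in $R$, and it is the value of $\Lambda$ on $\partial B(0,R)$.

For a positive measure $\nu$ with $\int(1-|\zeta|^2)^2d\nu<\infty$, put
$$P_\nu(z)=\int(g-q)(z,\zeta)\,d\nu(\zeta),\qquad k_\nu(z)=\int\frac{|z|^2(1-|\zeta|^2)^2}{|1-\bar\zeta z|^2}\,d\nu(\zeta).$$
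Both functions are nonnegative, and
$$\Delta(k_\nu-P_\nu)=\nu,\qquad P_\lambda=1,\qquad k_\lambda=\Lambda. \tag{2.3}$$

**Lemma 1.** *For each $a$ there is a zero-free $e_a\in A^p$ with $\|e_a\|\le C$ and $C_R^{-1}\le[e_a]\le C_R$ on $B(a,R)$ for every $R$. Moreover, $[e_a]$ is $C$-Lipschitz on $B(a,1)$.*

*Proof.* Take $a=0$ and $\varphi_0=k_{\Delta\varphi}-P_{\Delta\varphi}$. By (2.3), $\varphi-\varphi_0$ is harmonic and $m\Lambda-M\le\varphi_0\le M\Lambda$. The bounds on $\varphi_0$ and $\Delta\varphi_0$ also bound $\nabla\varphi_0$ on compact sets. Choose $e_0$ with $|e_0|^p=e^{\varphi-\varphi_0}$. ∎

Applying the classical local estimates to $f/e_a$ gives the following facts.

* **(F1)** $\sup_{B(a,r)}[f]^p\le C_r\|f\|_{B(a,2r)}^p$.
* **(F2)** $[f]$ is bounded by $C\|f\|$ and is $C\|f\|$-Lipschitz. Hence $\rho_Z^{1/p}$ is bounded and Lipschitz, uniformly in $Z$.
* **(F3)** If $f(a)=0$, then $\|f/\mu_a\|\le C\|f\|$, by the maximum principle on $B(a,1)$.
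* **(F4)** If $\|f\|\le1$, $[f](a)\ge\delta>0$ and $f$ has no zeros in $B(a,2r)$, then $[f]\ge c(\delta,r)$ on $\overline{B(a,r)}$, by Harnack's inequality.

By normal families, the supremum defining $\rho_Z$ is attained.

**Lemma 2.** *Let $\rho_Z(a)\ge\delta>0$ and $d(a,b)\le R$, where $R\ge1$. Then $Z(B(b,1))\le C(\delta,R)$. If also $d(b,Z)\ge\eta>0$, then $\rho_Z(b)\ge c(\delta,R,\eta)$.*

*Proof.* Let $f$ be extremal at $a$. By Jensen's formula for $f/e_a$, it has at most $n=n(\delta,R)$ zeros in $B(a,2R)$. This proves the first assertion.

Let $\Theta$ be the Blaschke product of these zeros, and let $\Theta_1$ be the subproduct corresponding to $Z$. By (F3) and (F4), $\|f/\Theta\|\le C$ and $[f/\Theta](b)\ge c$. Now $f\Theta_1/\Theta\in I(Z)$ and $|\Theta_1(b)|\ge\tanh^n(\eta/2)$. ∎

## 3. Proof of Theorem D

Fix a holomorphic function $h$ whose zero divisor is $Z$.

### Part 1

Let
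$$K(z)=\sup\{|(f/h)(z)|^p:f\in I(Z),\ \|f\|\le1\}.$$
The functions $f/h$ form a locally bounded family, so $K$ is continuous and the supremum is attained. By (F3), $K>0$ everywhere. With $u=\log K-\Lambda$ we have
$$\log\rho_Z=u+p\log|h|-\varphi .$$
Since $\rho_Z\le C$, it suffices to prove that $\Delta u\ge c\rho_Z\lambda$.

We claim that at each point $a$, the function $u$ is touched from below by a smooth function $\tilde u$ with
$$(1-|a|^2)^2\,\partial\bar\partial\tilde u(a)\ge c\rho_Z(a).$$
The claim is Möbius invariant, so take $a=0$.

Let $f$ be extremal for $K(0)$. Then $d\pi=[f]^pd\lambda$ is a probability measure. For $|t|<1$, the function $f_t=f\cdot(1+tz)^{2/p}$ lies in $I(Z)$, and $(f_t/h)(0)=(f/h)(0)$. By extremality,
$$\|f_t\|^p=\int|1+tz|^2d\pi\ge1\qquad(|t|<1).$$
Hence $\int z\,d\pi=0$, and $\|f_t\|^p=1+s|t|^2$ with $s=\int|z|^2d\pi\in(0,1)$.

For small $\zeta$, test $K(\zeta)$ with $f_t/\|f_t\|$, where $t=\bar\zeta/s$. This gives
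$$u(\zeta)\ge \tilde u(\zeta):=p\log|(f/h)(\zeta)|+\log(1+|\zeta|^2/s)+\log(1-|\zeta|^2),$$
with equality at $0$. By (F1),
$$\partial\bar\partial\tilde u(0)=\frac1s-1\ge\int(1-|z|^2)\,d\pi\ge c[f]^p(0)=c\rho_Z(0).$$
This proves the claim.

On a small disc, let $\kappa$ be any constant less than the infimum of $c\rho_Z(1-|z|^2)^{-2}$. By the claim, $u-\kappa|z|^2$ minus a harmonic function cannot have a local maximum there. So $u-\kappa|z|^2$ is subharmonic on that disc. Since $\rho_Z$ is continuous, $\Delta u\ge c\rho_Z\lambda$ follows. ∎

### Part 2

We use the Ohsawa–Takegoshi theorem [OT] in the following form. *If $\psi$ is subharmonic on $\mathbb D$ and $\psi(0)>-\infty$, there is a holomorphic $H_0$ with $H_0(0)=1$ and $\int|H_0|^2e^{-\psi}dA\le Ce^{-\psi(0)}$, where $C$ is absolute.*

**Lemma 3.** *Suppose in addition that $\Delta\psi\ge\tau\lambda$, where $\tau$ is measurable and $0\le\tau\le1$. Then there is a holomorphic $H$ with $H(0)=1$ and*
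$$\int|H|^2e^{-\psi}\frac{\tau\,dA}{1-|z|^2}\le Ce^{-\psi(0)} .$$

*Proof.* Put $\omega=1-|z|^2$ and $b=1+\tau/\omega$. First suppose that $\psi$ is smooth. In $L^2(e^{-\psi}dA)$, the formal adjoint of $\bar\partial$ is $T=-\partial+\psi_z$, and $\bar\partial T=T\bar\partial+\psi_{z\bar z}$. For a test function $\gamma$, integration by parts gives
$$\langle\omega T\gamma,T\gamma\rangle=\langle\omega\bar\partial\gamma,\bar\partial\gamma\rangle+\langle(\omega\psi_{z\bar z}-\omega_{z\bar z})\gamma,\gamma\rangle+2\operatorname{Re}\langle\omega_{\bar z}T\gamma,\gamma\rangle .$$
Here $\omega\psi_{z\bar z}-\omega_{z\bar z}\ge b$, $|\omega_{\bar z}|\le1$ and $\omega\le2/b$. Using $2|\gamma||T\gamma|\le\frac b2|\gamma|^2+\frac2b|T\gamma|^2$, we obtain
$$\langle b\gamma,\gamma\rangle\le8\langle b^{-1}T\gamma,T\gamma\rangle .$$
By the Hahn–Banach theorem, and since $b\ge1$, the equation $\bar\partial u=F$ therefore has a solution with
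$$\int b|u|^2e^{-\psi}dA\le8\int|F|^2e^{-\psi}dA$$
whenever the right side is finite.

Fix $\chi\in C_c^\infty(\{|z|<1/2\})$ equal to $1$ near $0$. Take $F=H_0\bar\partial\chi/z$ and $H=\chi H_0-zu$. Then $H$ is holomorphic, $H(0)=1$, and
$$\int b|H|^2e^{-\psi}dA\le C\int|H_0|^2e^{-\psi}dA .$$

For general $\psi$, take mollifications $\psi_n\downarrow\psi$ on concentric discs exhausting $\mathbb D$. Put $\tau_n=\min(1,\omega^2\partial\bar\partial\psi_n)$, so that $\liminf\tau_n\ge\tau$ almost everywhere. Run the argument on these discs with the same $\omega$ and $H_0$. The bounds are uniform because $e^{-\psi_n}\le e^{-\psi}$. Since $b\ge1$, the resulting functions form a normal family, and Fatou's lemma finishes the proof. ∎

Now let $v$ be a subsolution, and move $a$ to $0$. Since $v(0)>-\infty$, we have $0\notin Z$. The function $\psi=v+\varphi-p\log|h|$ extends subharmonically across $Z$, and $\Delta\psi\ge e^v\lambda$. Take $H$ from Lemma 3 with $\tau=e^v$, and put
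$$w=\log|H|^2+p\log|h|-\varphi+\Lambda .$$
Then $\int e^w\,dA\le Ce^{-\psi(0)}$.

It remains to remove the zeros of $H$. Let $\nu$ be its zero divisor, so that $\Delta(w+M\Lambda)\ge\nu$. Let $\mathcal Bu(z)=\int u\circ\mu_z\,dA$ be the Berezin transform, which is bounded on $L^2(dA)$ [HKZ, Chapter 2].

For subharmonic $u$, integrating Jensen's formula over the radius gives
$$\mathcal Bu(z)=u(z)+\int(g-q)(z,\cdot)\,d\Delta u$$
wherever $u(z)$ is finite. Applying this to $w+M\Lambda$ and to $\Lambda$ gives $w+P_\nu\le\mathcal Bw+M$ wherever $w$ is finite. Since $e^{\mathcal Bw}\le(\mathcal Be^{w/2})^2$, it follows that
$$\int e^{w+P_\nu}dA\le Ce^{-\psi(0)} .$$

The same inequality at $0$ shows that $P_\nu(0)<\infty$, so $\int(1-|\zeta|^2)^2d\nu<\infty$. By (2.3), $\log|H|^2+P_\nu-k_\nu$ extends to a harmonic function. Write it as $p\log|F|$, with $F$ holomorphic and zero-free. Then $|F(0)|\ge1$.

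The function $f=Fh$ has zero divisor $Z$. Since $k_\nu\ge0$,
$$\|f\|^p\le Ce^{-\psi(0)},\qquad [f]^p(0)\ge|h(0)|^pe^{-\varphi(0)}=e^{v(0)-\psi(0)} .$$
Dividing $f$ by its norm completes the proof. ∎

## 4. Proof of Theorem E

Write $\rho=\rho_Z$. We may assume $U\ne\mathbb D$, so that $v=\log(c\rho)$ is a subsolution. The idea is to cut off $F$ and correct it by solving a $\bar\partial$-equation. The term $e^v\lambda$ supplies the decay needed to sum the local corrections.

**Step 1: the cutoff.** Let $S=\{\delta/3\le\rho\le2\delta/3\}$. By (F2), a piecewise linear function of $\rho^{1/p}$ gives a Lipschitz $\chi:\mathbb D\to[0,1]$ such that $\chi=1$ on $\{\rho\le\delta/3\}$, $\chi=0$ on $\{\rho\ge2\delta/3\}$, and
$$(1-|z|^2)|\bar\partial\chi|\le C\mathbf 1_S\quad\text{a.e.}$$
By (F2) there is also $r\in(0,1)$, independent of $Z$, such that $\delta/4<\rho<\delta$ on $(S)_{2r}$.

Choose a maximal $r$-separated set $\{a_j\}\subset S$, numbered so that $|a_j|$ is nondecreasing. Partition $S$ into Borel sets $S_j\subset B(a_j,r)$. By (F1) and bounded overlap, the numbers $b_j=\sup_{B(a_j,r)}[F]$ satisfy
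$$\sum b_j^p\le C\|F\|_U^p. \tag{4.1}$$

**Step 2: auxiliary weights.** Put
$$w_j(z)=\frac{(1-|a_j|^2)^2}{|1-\bar a_jz|^2}\le4,\qquad W_j=\sum_{i\ge j}w_i .$$
The discs $B(a_i,r/2)$ are disjoint, and
$$w_i(z)\le C\int_{B(a_i,r/2)}|1-\bar\zeta z|^{-2}dA(\zeta).$$
In particular $\sum(1-|a_i|^2)^2<\infty$, so the series converge locally uniformly with all derivatives.

For $i\ge j$, these discs lie in the annulus $1-|\zeta|\le C(1-|a_j|)$. The mean of $|1-\bar\zeta a_j|^{-2}$ over any circle $|\zeta|=s<1$ is at most $(1-|a_j|^2)^{-1}$. Hence
$$W_j(a_j)\le C. \tag{4.2}$$
Since $w_j=W_j-W_{j+1}$, we also have, for every $s>0$,
$$\sum_jw_je^{-sW_j}\le\int_0^\infty e^{-sx}dx=\frac1s. \tag{4.3}$$

**Step 3: peak functions with extra decay.** Let $\nu$ be the restriction of $\lambda$ to $\bigcup B(a_j,r/2)$, and put $Q(z)=\int q(z,\cdot)^2d\nu$. By (2.1),
$$0\le P_\nu\le1,\qquad Q\le1,\qquad \Delta P_\nu=Q\lambda-\nu .$$
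Moreover, for some constant $C_1$,
$$0\le\Delta W_j=\sum_{i\ge j}|a_i|^2q(a_i,\cdot)^2\lambda\le C_1Q\lambda .$$

Since $\rho>\delta/4$ on the support of $\nu$, we can fix $t\in(0,m/2]$, independent of $Z$, with $t\nu\le\frac12e^v\lambda$. Put
$$\theta=t/C_1,\qquad\varphi_j=\varphi-\theta W_j,\qquad v'=v+t(P_\nu-1)-\log2 .$$
Then $\frac m2\lambda\le\Delta\varphi_j\le M\lambda$, and
$$\Delta v'\ge\tfrac p2Z-\Delta\varphi+tQ\lambda+\tfrac12e^v\lambda\ge\tfrac p2Z-\Delta\varphi_j+e^{v'}\lambda .$$
So $v'$ is a subsolution for each of the weights $\varphi_j$.

Apply Theorem D(2) with the weight $\varphi_j$ at the point $a_j$. We obtain $f_j$ with zero divisor exactly $Z$ such that, with brackets still referring to $\varphi$,
$$\int[f_j]^pe^{\theta W_j}d\lambda\le1. \tag{4.4}$$
By (4.2) we also have $[f_j](a_j)\ge c$. Since $B(a_j,2r)$ misses $Z$, (F4) gives $[f_j]\ge c$ on $B(a_j,r)$.

**Step 4: the correction.** Define
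$$u_j(z)=f_j(z)\int_{S_j}\frac{F(\zeta)\,\bar\partial\chi(\zeta)}{f_j(\zeta)}\,\frac{1-|\zeta|^2}{(1-\bar\zeta z)(z-\zeta)}\,dA(\zeta).$$
Then $\bar\partial u_j=\mathbf 1_{S_j}F\bar\partial\chi$. On $\{\rho<\delta/3\}$, the function $u_j$ is holomorphic and vanishes on $Z$. Furthermore,
$$[u_j](z)\le Cb_j[f_j](z)\int_{B(a_j,r)}\frac{(1-|\zeta|^2)^2}{|1-\bar\zeta z|^2}\frac{d\lambda(\zeta)}{|\mu_z(\zeta)|}\le Cb_j[f_j](z)\,w_j(z).$$
So $u=\sum u_j$ converges locally uniformly.

If $p>1$, Hölder's inequality and (4.3) give
$$[u]^p\le C\Big(\sum_jb_j^p[f_j]^pe^{\theta W_j}w_j\Big)\Big(\sum_jw_je^{-\theta W_j/(p-1)}\Big)^{p-1}\le C\sum_jb_j^p[f_j]^pe^{\theta W_j}.$$
If $p\le1$, the same final bound follows from the subadditivity of $x^p$. By (4.4) and (4.1), $\int[u]^pd\lambda\le C\|F\|_U^p$.

Extend $\chi F$ by $0$ outside $U$. Then $f=\chi F-u$ is holomorphic, equals $F$ on $Z$, and satisfies the required bound. ∎

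## 5. Proof of Theorem B

**(a)⇒(b).** Interpolation defines a linear map from the $\ell^p$-sum of the spaces $A^p(G_k)$ to $A^p/I(Z)$. Its graph is closed, because norm convergence implies locally uniform convergence. By the closed graph theorem for complete metrizable spaces, it is bounded.

**(b)⇒(c).** Fix $k$, and put $X=Z_k$ and $Y=Z\setminus Z_k$. The constants below do not depend on $k$.

By (b), each $F\in A^p$ splits as $F_X+F_Y$, where $F_X\in I(X)$ and $F_Y\in I(Y)$ have norms at most $C\|F\|$. Splitting $e_a$ shows that
$$\rho_X+\rho_Y\ge c. \tag{5.1}$$

Next we show that
$$\rho_Z\ge c\min(\rho_X,\rho_Y). \tag{5.2}$$
Suppose the minimum at $a$ is $t>0$. Choose $f_1\in I(X)$ and $f_2\in I(Y)$ with $f_1(a)=f_2(a)$, $[f_i](a)=1$ and $\|f_i\|^p\le1/t$. Split $F=(f_1-f_2)/\mu_a$. The function
$$f=f_1-\mu_aF_X=f_2+\mu_aF_Y$$
lies in $I(X)\cap I(Y)=I(Z)$. It satisfies $[f](a)=1$ and, by (F3), $\|f\|^p\le C/t$. This proves (5.2).

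We also have
$$\rho_{Z_k}\ge c\quad\text{on }\mathbb D\setminus G_k. \tag{5.3}$$
Indeed, suppose that $B(a,\varepsilon)\cap G_k=\emptyset$. By (b) there is $f$ with $\|f\|\le C$ that equals $e_a/\mu_a$ on $X$. Then $e_a-\mu_af\in I(X)$, so $\rho_X(a)\ge c$. Now (S1), (S2) and Lemma 2 give (5.3).

By (5.1) and (5.3), there is $\delta>0$ such that
$$V_k:=\{\rho_{Z_k}<\delta\}\subset G_k,\qquad \rho_{Z\setminus Z_k}\ge\delta\ \text{ on }\{\rho_{Z_k}\le\delta\}. \tag{5.4}$$
The $V_k$ are pairwise disjoint, since $\rho_{Z_j}\ge\rho_{Z\setminus Z_k}$ for $j\ne k$. By (5.2), there is $\delta_1>0$ such that $\rho_Z\ge\delta_1$ on every $\mathbb D\cap\partial V_k$.

Put $U=\{\rho_Z<\delta_1\}$ and $U_k=U\cap V_k$. Then $Z_k\subset U_k\subset G_k$, and each $U_k$ is a union of components of $U$.

Let $a\notin\bigcup U_k$, and suppose that $\rho_Z(a)<\delta_1/2$. By (F2), a disc of fixed radius about $a$ lies in $U$, and therefore misses $\bigcup U_k$. Apply Theorem E to the function equal to $e_a/\mu_a$ on $\bigcup U_k$ and to $0$ on the rest of $U$. The resulting $f$ satisfies $\|f\|\le C$ and $e_a-\mu_af\in I(Z)$. So $\rho_Z(a)\ge c$, which proves (c).

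**(c)⇒(a).** For small $\delta$ we have $\{\rho_Z<\delta\}\subset\bigcup U_k$. Apply Theorem E to the function equal to $f_k$ on $U_k$.

**(c)⇔(d).** There are at least two clusters and $\mathbb D$ is connected, so $\bigcup U_k\ne\mathbb D$. The equivalence now follows from Theorem D. ∎

## 6. Proof of Theorem A

We write $g_\Omega$ for the Green function of a domain $\Omega$, normalized so that $g_{\mathbb D}=g$. On $B(a,R)$,
$$g(a,\cdot)-g_{B(a,R)}(a,\cdot)=\log\coth^2(R/2)\le1/\lambda(B(a,R)). \tag{6.1}$$

### 6.1. Geometry

Let the scheme be round and separated, and put $B_k^*=B(z_k,r_k+L+1)$.

Each unit disc $B(x,1)$ meets at most $C$ of the $B_k^*$. Indeed, suppose it meets $B_k^*$. If $r_k\ge1$, then $B_k$ contains a unit disc at bounded distance from $x$, and the $B_k$ are disjoint. If $r_k<1$, then $Z_k$ has a point at bounded distance from $x$, and the clusters are separated. Consequently, a disc of radius $t$ meets at most $Ce^t$ of the $B_k^*$.

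For $a\in E$, $R\ge1$ and $T>0$, define
$$\Omega(a,R)=B(a,R)\cup\bigcup_{B_k\cap B(a,R)\ne\emptyset}B_k,\qquad \Omega^*(a,R)=B(a,R)\cup\bigcup_{G_k\cap B(a,R)\ne\emptyset}B_k^*,$$
and $\Gamma_T=\bigcup_kB(z_k,r_k-T)$. The first two sets are connected and relatively compact in $\mathbb D$.

**Lemma 4.** *Uniformly in $a\in E$, $R\ge1$ and $T>0$,*
$$\int_{\Omega^*(a,R)\setminus B(a,R)}g(a,\cdot)\,d\lambda\le C, \tag{6.2}$$
$$\int_{\Omega^*(a,R)}g(a,\cdot)\,d\lambda\le R+C,\qquad\int_{\Omega^*(a,R)}g(a,\cdot)\,d\Delta\varphi\le\Phi(a,R)+C, \tag{6.3}$$
$$\int_{\Omega(a,R)\cap\Gamma_T}g(a,\cdot)\,d\lambda\le e^{-T}(R+C). \tag{6.4}$$

*Proof.* Take $a=0$ and put $t_k=d(0,z_k)-r_k-L-1$. Since $0\in E$, we have $t_k\ge-L-1$. Write $z_k=|z_k|\xi_k$ with $|\xi_k|=1$. The function $\log\frac{1-|z|^2}{|\xi_k-z|^2}$ is $1$-Lipschitz and equals $d(0,z_k)$ at $z_k$. Hence
$$|\xi_k-z|^2\le e^{-t_k}(1-|z|^2)\quad\text{on }B_k^* .$$

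So for $s\ge\tanh(1/2)$, the disc $B_k^*$ meets the circle $|z|=s$ in a set of angular measure at most $Ce^{-t_k/2}(1-s)^{1/2}$. On that circle $g(0,\cdot)\le C(1-s)$. Therefore
$$\int_{B_k^*\setminus B(0,R)}g(0,\cdot)\,d\lambda\le Ce^{-t_k/2}\int_{\tanh(R/2)}^1\frac{ds}{\sqrt{1-s}}\le Ce^{-(t_k+R)/2}.$$
The indices occurring in $\Omega^*(0,R)$ have $t_k<R$. For $t\ge1$, at most $Ce^t$ indices have $t_k<t$. Summing proves (6.2). Then (6.3) follows from (2.1) and (2.2).

Finally, $g(a,\cdot)$ is harmonic in $B_k$, and $\lambda(B(z_k,r_k-T))\le e^{-T}\lambda(B_k)$. The mean value property and (6.3) give (6.4). ∎

### 6.2. Sufficiency

Assume that the scheme is separated and that $D^+(\mathcal S)<1/p$. We verify Theorem B(d) by gluing Green potentials.

Choose $\theta\in(0,1/3)$ such that
$$\tfrac p2(1+\theta)N(a,R)\le(1-3\theta)\Phi(a,R)$$
for all $a\in E$ and all large $R$. Choose $\eta\in(0,\varepsilon]$ so small that the sets $(Z_k)_\eta$ are pairwise disjoint.

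**Smearing the zeros.** Let $Z^\sharp$ be obtained from $Z$ by replacing each unit mass at $z$ with the normalized restriction of $\lambda$ to $B(z,\eta)$. Let $g^\sharp(a,z)$ be the $\lambda$-mean of $g(a,\cdot)$ over $B(z,\eta)$. Then $g^\sharp$ is bounded, $g^\sharp\le g$, and $g^\sharp(a,z)=g(a,z)$ when $d(a,z)\ge\eta$. So there is $R_\theta$ such that $g^\sharp\le(1+\theta)q$ at distances at least $R_\theta$, and $g^\sharp\le Cq$ at smaller distances.

If $z\in Z_k$ and $B(z,\eta)$ meets $\Omega(a,R)$, then $G_k$ meets $B(a,R)$. This is because $B(z,\eta)\subset G_k$, and $G_k$ misses $B_j$ for $j\ne k$. Also $N(a,R_\theta)$ is bounded for $a\in E$. Hence, for large $R$,
$$\frac p2\int_{\Omega(a,R)}g(a,\cdot)\,dZ^\sharp\le(1-3\theta)\Phi(a,R)+C. \tag{6.5}$$

**Local potentials.** Put
$$\sigma=(1-\theta)\mathbf 1_{\mathbb D\setminus\Gamma_T}\Delta\varphi-\tfrac p2Z^\sharp .$$
This signed measure has locally bounded density. For $a\in E$, write $\Omega_a=\Omega(a,R)$ and
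$$v_a(z)=\int_{\Omega_a}g_{\Omega_a}(z,\cdot)\,d\sigma\qquad(z\in\Omega_a).$$

The domain $\Omega_a$ is a disc with finitely many disjoint discs attached along convex intersections. It is therefore simply connected, and hence regular for the Dirichlet problem. So $v_a$ is continuous, tends to $0$ at $\partial\Omega_a$, and satisfies $\Delta v_a=-\sigma$.

By (6.1), (6.4) and (6.5),
$$v_a(a)\ge2\theta\Phi(a,R)-Me^{-T}(R+C)-C .$$
Fix $T$ with $Me^{-T}\le\theta m$. Since $\Phi(a,R)\ge m(R-2)$, we can then fix $R$ so large that $v_a(a)>0$ for every $a\in E$.

The $v_a$ are uniformly bounded above. To see this, note that the Green potential of a radial measure is largest at the centre. By (2.1) and (2.2), for all $x$, $r$ and $z$,
$$\int_{B(x,r)\setminus B(x,r-T)}g(z,\cdot)\,d\lambda\le T+1 .$$
Likewise the integral over $B(a,R)$ is at most $R+1$. Thus $v_a\le M(R+1)+Ce^R(T+1)$.

**Gluing.** Choose a locally finite set $A\subset E$ such that the open sets $\{v_a>0\}$, $a\in A$, cover $E$. This can be done by taking a finite subcover for each compact set $E\cap\{n\le d(0,\cdot)\le n+1\}$. The family $(\Omega_a)_{a\in A}$ is locally finite, because the family $(B_k)$ is.

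Any $B_k$ that meets $\Omega_a$ is contained in $\Omega_a$. Hence $\partial\Omega_a\subset E$. Since $\partial B_k\subset E$, it also follows that the $\Omega_a$, $a\in A$, cover $\mathbb D$. Define
$$v^\sharp(z)=\max\{v_a(z):a\in A,\ z\in\Omega_a\}.$$

At a point of $\partial\Omega_a$, the function $v_a$ tends to $0$, while some other $v_{a'}$ is positive. So $v_a$ does not contribute to the maximum near that point. Locally, therefore, $v^\sharp$ is the maximum of finitely many continuous functions with Laplacian $-\sigma$. Thus
$$\Delta v^\sharp\ge-\sigma\ge\tfrac p2Z^\sharp-\Delta\varphi+\theta m\lambda .$$
Also $v^\sharp$ is bounded above, and it is positive on $E$.

Now put
$$v=v^\sharp-C_2-\frac p2\sum_{z\in Z}(g-g^\sharp)(\cdot,z).$$
The sum is locally finite, nonnegative, and zero outside $(Z)_\eta$. Its Laplacian is $Z^\sharp-Z$. For large $C_2$ we have $e^v\le\min(1,\theta m)$, so $v$ is a subsolution for $Z$.

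The open sets $U_k=B_k\cup(Z_k)_\eta\subset G_k$ are pairwise disjoint, and $v\ge-C_2$ outside their union. By Theorem B, the scheme is interpolating. ∎

### 6.3. Necessity

Let $v$ be a subsolution for a divisor $X$, and let $\Omega\Subset\mathbb D$ be a domain. The function $v-\int_\Omega g_\Omega(\cdot,\zeta)\,d\Delta\varphi(\zeta)$ is nonpositive and subharmonic in $\Omega$. Its Riesz decomposition gives, for $a\in\Omega$,
$$\frac p2\int_\Omega g_\Omega(a,\cdot)\,dX+\int_\Omega g_\Omega(a,\cdot)\,e^vd\lambda\le-v(a)+\int_\Omega g_\Omega(a,\cdot)\,d\Delta\varphi. \tag{6.6}$$

**Lemma 5.** *If a divisor $X$ is contained in $B(x,r)$ and $d(x,b)=r$, then*
$$\sum_{z\in X}g(b,z)\le C\log\frac{C}{\rho_X(b)},$$
*with $C$ independent of $r$.*

*Proof.* Take $x=0$ and $\Omega=B(0,r+1)=\{|z|<t\}$. If $d(0,z)\le r$, then $1-t^2\le(1-|z|^2)/\cosh^2(1/2)$, and so $t^2-|z|^2\ge c(1-|z|^2)$. By concavity of the logarithm,
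$$g_\Omega(b,z)=\log\Big(1+\frac{(t^2-|b|^2)(t^2-|z|^2)}{t^2|b-z|^2}\Big)\ge c\log\Big(1+\frac{(1-|b|^2)(1-|z|^2)}{|b-z|^2}\Big)=c\,g(b,z).$$
Also $\int_\Omega g_\Omega(b,\cdot)\,d\lambda=\Lambda(t)-\Lambda(b)\le1$. Apply (6.6) at $b$ with $v=\log(c\rho_X)$. ∎

Now let the round scheme be interpolating. Take sets $U_k$ as in Theorem B(c), with $\rho_Z\ge\delta>0$ outside their union.

A geodesic from $Z_k$ to another cluster meets $\partial U_k$, where $\rho_Z\ge\delta$. Since $\rho_Z=0$ on $Z$, (F2) shows that the scheme is separated. So Section 6.1 applies. Moreover,
$$\text{every }a\in E\text{ is within distance }L\text{ of a point where }\rho_Z\ge\delta. \tag{6.7}$$
Indeed, if $a\in U_k$, the geodesic ray from $a$ directed away from $z_k$ meets $\partial U_k$ within length $L$.

**A bound for one cluster.** We claim that every positive harmonic function $H$ on $B_k^*$ satisfies
$$\sum_{z\in Z_k}H(z)\le C\int_{B_k^*}H\,d\lambda. \tag{6.8}$$
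Take $z_k=0$ and $B_k^*=\{|z|<s\}$. By the Herglotz representation, it suffices to treat
$$H(z)=\frac{s^2-|z|^2}{|b-z|^2},\qquad |b|=s.$$
The integral in (6.8) then equals $s^2/(1-s^2)$, and $s\ge\tanh1$. For $z\in Z_k$ we have $d(b,z)\ge1$, so $H(z)\le Cq(b,z)/(1-s^2)$. Finally, $\sum_{z\in Z_k}q(b,z)\le C$ by Lemma 5 and (5.3). This proves (6.8).

**The Jensen inequality.** Fix $a\in E$ and $R\ge1$. Put $\Omega=\Omega^*(a,R)$ and $H=g(a,\cdot)-g_\Omega(a,\cdot)$, which is positive and harmonic in $\Omega$. By (6.1) and (6.2), $\int_\Omega H\,d\lambda\le C$. By (6.8) and the bounded overlap of the $B_k^*$, the sum of $H$ over all points counted in $N(a,R)$ is also at most $C$.

Let $X=Z\setminus B(a,1)$, so that $\rho_X\ge\rho_Z$. By (6.7) and Lemma 2, at most $C$ points have been removed, and $\rho_X(a)\ge c$.

Apply (6.6) with $v=\log(c\rho_X)$, keeping only the points counted in $N(a,R)$. The two bounds on $H$ let us replace $g_\Omega$ by $g\ge q$ on the left, at bounded cost. Using (6.3) on the right, we obtain
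$$\frac p2N(a,R)+c\int_{B(a,R)}q(a,\cdot)\,\rho_Z\,d\lambda\le\Phi(a,R)+C. \tag{6.9}$$

**The strict inequality.** Every $x\notin\Gamma_1$ is within distance $1$ of $E$. By (6.7) and (F2),
$$\int_{B(x,L+2)}\rho_Z\,d\lambda\ge c .$$
Multiply by $q(a,x)$ and integrate over $x\in B(a,R-L-2)\setminus\Gamma_1$. The values of $q(a,\cdot)$ at points a bounded distance apart are comparable. So Fubini's theorem, (2.2) and (6.4) give
$$\int_{B(a,R)}q(a,\cdot)\rho_Z\,d\lambda\ge c\int_{B(a,R-L-2)\setminus\Gamma_1}q(a,\cdot)\,d\lambda\ge c(1-e^{-1})R-C .$$

Since $\Phi(a,R)\le MR$, (6.9) now yields
$$\tfrac p2N(a,R)\le(1-c)\Phi(a,R)+C$$
uniformly for $a\in E$. Hence $D^+(\mathcal S)<1/p$. ∎

## 7. Proof of Theorem C

If $b$ lies on the boundary of the disc about $z_k$ of $\lambda$-area $x$, then $g(b,z_k)=\log(1+1/x)$.

**Global and local data are equivalent.** If $b\notin B_k(\kappa)$, then $n_kg(b,z_k)\le1/\kappa$. The test function $\mu_{z_k}^{n_k}e_b$ gives
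$$\rho_{Z_k}(b)\ge ce^{-p/(2\kappa)} .$$
By Theorem E for the divisor $Z_k$, each $F\in A^p(B_k(\kappa))$ therefore agrees on $Z_k$ with some $f\in A^p$ satisfying $\|f\|\le C_\kappa\|F\|_{B_k(\kappa)}$. Restriction gives the opposite comparison. So, for every $\kappa>0$, the scheme $(\mathbb D,Z_k)$ is interpolating if and only if the scheme $(B_k(\kappa),Z_k)$ is.

If the discs $B_k(\kappa)$ are disjoint, the latter scheme is round and separated, because their radii are bounded below. By Theorem A, it is then interpolating exactly when the density inequality of Theorem C holds.

**Disjointness is necessary.** If $b\in B_k(\kappa)$, then
$$n_kg(b,z_k)\ge n_k\log\Big(1+\frac1{\kappa n_k}\Big)\ge\log\Big(1+\frac1\kappa\Big).$$
Lemma 5 gives $\rho_{Z_k}(b)\le C\kappa^c$. If the scheme is interpolating and $\kappa$ is small, the discs $B_k(\kappa)$ therefore lie in the pairwise disjoint sets $V_k$ of (5.4).

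**The last assertion.** Suppose that the discs are disjoint and that $a$ lies outside them. By the mean value property,
$$n_kq(a,z_k)\le n_kg(a,z_k)=\frac1\kappa\int_{B_k(\kappa)}g(a,\cdot)\,d\lambda .$$
By (6.3), $N(a,R)\le(R+C)/\kappa$. So the density is at most $1/(2\kappa m)$, which is less than $1/p$ when $\kappa>p/(2m)$. ∎

**Remark.** Condition (S2) cannot be dropped from Theorem B. Take an interpolating scheme as in Theorem C with $n_k\to\infty$, and replace $G_k$ by $\mathbb D\setminus\{b_k\}$, where $d(b_k,z_k)=1$. For $p\ge2$ isolated singularities are removable, so (a) still holds. But by Lemma 5, $\rho_Z$ tends to $0$ uniformly on $\overline{B(z_k,1)}$. Condition (c) would then force $b_k\in U_k\subset G_k$ for large $k$, which is impossible.
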